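\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HB}{\operatorname{H}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\naive}{na{\"\i}ve}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{maintheorem}[equation]{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
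\newtheorem{assumptions}[equation]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Birationally commutative surfaces]{A short proof of the Rogalski--Stafford classification of birationally commutative surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogalski and Stafford classified the noetherian connected graded domains, generated in degree one, whose graded quotient ring is $k(Y)[t,t^{-1};\sigma]$ for an automorphism $\sigma$ of a projective surface $Y$: in large degree each is a twisted homogeneous coordinate ring or a na{\"\i}ve blowup algebra. We give a short proof of their theorem, over any algebraically closed field and without passing to a Veronese ring. The proof uses no point modules and quotes no theorem of noncommutative projective geometry. Its inputs are the Ore condition, resolution of surface singularities and textbook algebraic geometry.
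\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Among noncommutative projective surfaces, the ones with a commutative function field are the best understood. The basic structure theorem for them is due to Rogalski and Stafford \cite{RS1}. Its statement is short, but the known proofs are long and each rests on a substantial companion paper. The purpose of this paper is to prove the theorem directly.

\subsection{The results}
Fix an algebraically closed field $k$, of any characteristic and cardinality. A graded $k$-algebra $A=\bigoplus_{n\geq 0}A_n$ with finite dimensional pieces and with $A_0=k$ is \emph{connected graded}, or \emph{cg}. When $A$ is a noetherian cg domain, its nonzero homogeneous elements form an Ore set, and inverting them gives the graded quotient ring $Q(A)$. As in \cite{RS1}, we call $A$ \emph{birationally $2$-geometric} if $Q(A)\cong K[t,t^{-1};\sigma]$, where $K$ is the function field of an integral projective surface and $\sigma$ comes from an automorphism of that surface.

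Let $X$ be such a surface and let $\KK$ be its sheaf of rational functions. We write $f^\sigma=f\circ\sigma$ and $\FF^\sigma=\sigma^*\FF$, with $tf=f^\sigma t$. Given an invertible sheaf $\LL\subset\KK$ and the ideal sheaf $\II$ of a finite subscheme $Z$, put $\LL_n=\LL\LL^\sigma\cdots\LL^{\sigma^{n-1}}$ and $\II_n=\II\II^\sigma\cdots\II^{\sigma^{n-1}}$. The \emph{\naive\ blowup algebra} of \cite{KRS,RS2} is
\[
R(X,Z,\LL,\sigma)\ =\ \bigoplus_{n\geq 0}\HB^0(X,\II_n\LL_n)\,t^n\ \subset\ K[t,t^{-1};\sigma].
\]
For $Z=\emptyset$ this is the \emph{twisted homogeneous coordinate ring} $B(X,\LL,\sigma)$ of \cite{AV}. The sheaf $\LL$ is \emph{$\sigma$-ample} if, for each coherent $\FF$ and all $n\gg0$, the sheaf $\FF\otimes\LL_n$ is globally generated and has no higher cohomology. An infinite set of points is \emph{critically dense} if no proper closed subset contains infinitely many of them, and $Z$ is \emph{saturating} if each of its points has a critically dense orbit $\{\sigma^i(z):i\in\ZZ\}$.

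\begin{maintheorem}\label{intro-main}
{\rm (Rogalski--Stafford \cite[Theorems~1.1 and~10.1]{RS1})}
Suppose that the noetherian cg domain $A$ is birationally $2$-geometric and generated by $A_1$. Then there are an integral projective surface $\XX$, an automorphism $\sigma$ of $\XX$, a $\sigma$-ample invertible sheaf $\LL$ and a saturating finite subscheme $Z$, possibly empty, such that $A$ is isomorphic to a graded subalgebra of finite codimension in $R(\XX,Z,\LL,\sigma)$.
\end{maintheorem}

Theorem~\ref{mainthm} also recovers the explicit description of $\XX$, $\LL$ and $Z$ given in \cite{RS1}.

\subsection{An example}
Let $\sigma$ act on $K=k(u,v)$ by $u^\sigma=pu$ and $v^\sigma=qv$, where $p,q\in k$ are algebraically independent over the prime field. Let $A$ be generated by $(u-1)t$ and $(v-1)t$; this is the noetherian algebra of \cite[Section~1.2]{RS1}, which goes back to \cite{Ro}. For large $n$, the linear system $A_n$ maps $\PP^2$ birationally onto the surface $Y_n$ obtained by blowing up $n$ consecutive points in the orbit of $(1,1)$. The $Y_n$ therefore never stabilize. But they differ only along a dense orbit, and near that orbit the surface we started with was already correct. In general, $\XX$ will be glued from an open subset of $Y_n$ and an open subset of the starting surface that contains all the dense orbits.

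\subsection{History}
We know of two earlier proofs. In \cite{RS1}, the surface $\XX$ is found through a close study of the schemes of truncated point modules and of the curves contracted by the maps between them. That proof draws on the theory of strongly noetherian algebras \cite{ASZ,AZ}, on the work of Artin and Stafford on curves \cite{AS}, and on the growth and ampleness theorems of \cite{SZ,RZ,Ke}. It also needs the ampleness and noetherian criteria for \naive\ blowups from \cite{RS2}.

Sierra \cite{Si1} gave a second proof, without point modules, as part of a classification that does not assume generation in degree one. She starts on a nonsingular model, modifies it to a suitable normal surface and then descends along a finite morphism, using ampleness results from \cite{RS2,Si2}. Her theorem is stated for uncountable fields and Gelfand--Kirillov dimension three, and it describes a Veronese ring of $A$; Theorem~\ref{intro-main} also covers dimension five. A related theorem of Nevins and Sierra \cite{NS} produces \naive\ blowups from hypotheses on the space of point modules.

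\subsection{The proofs}
Write $A_n=V_nt^n$ and let $\RR_n$ be the sheaf generated by $V_n\subset K$. There are four steps.
\begin{enumerate}
\item On a suitable nonsingular surface, the base points of $V_1$ have critically dense orbits (Section~\ref{sect-base}). The reason is that a base point on a curve $C$ creates torsion in $\RR_n\otimes\OO_C$, and in a noetherian module this torsion is confined to a finite set.
\item Once this is known, one gluing produces $\XX$ (Section~\ref{sect-surface}).
\item On $\XX$, each $\bigoplus_n\HB^i(\RR_n)$ with $i\geq 1$ is an $A$-bimodule on which nonzero homogeneous elements act surjectively in large degree, from both sides. This forces it to be finite dimensional. The projectivity of $\XX$ and the $\sigma$-ampleness of $\LL$ follow (Section~\ref{sect-vanishing}).
\item The equality $V_n=\HB^0(\RR_n)$ reduces to an invariant subscheme of dimension at most one, where it is proved with a pencil of sections (Section~\ref{sect-surj}).
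\end{enumerate}
The main savings come from proving critical density first, before any ampleness is available, and from the argument in step (3).

Several ingredients are borrowed. Working with the sheaves $\RR_n$ on a nonsingular model, and blowing up periodic base points, is Sierra's starting point \cite{Si1}. The surfaces $Y_n$, the use of finiteness of normalization to stabilize a tower, and a different gluing construction of $\XX$ are in \cite[Sections~3, 4 and~7]{RS1}. The link between critical density and the noetherian property comes from \cite{Ro,KRS}. The reduction in step (4) is the conductor method of \cite[Theorem~4.1]{AS} and \cite[Section~9]{RS1}. Making a dimension decrease by means of hyperplane sections is in the spirit of \cite[Lecture~14]{Mu}, and the determinant argument that ends step (4) is the pencil case of Hopf's lemma on bilinear maps.

\subsection{Questions}
The hypothesis on $\sigma$ is not automatic: Rogalski and Sierra \cite{RSi} constructed noetherian examples, of Gelfand--Kirillov dimension four, for which it fails. On the other hand, we do not know whether the present method extends to algebras that are not generated in degree one. If it does, it might remove the restrictions on the field and the dimension in \cite{Si1}.

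\section{Models and denominators}\label{sect-models}

This section fixes notation and proves three elementary lemmas. The following hypotheses hold for the rest of the paper.

\begin{assumptions}\label{assume}
The algebra $A$ is as in Theorem~\ref{intro-main}. We choose $0\neq t\in A_1$ and write $Q(A)=K[t,t^{-1};\sigma]$ and $A_1=Vt$, where $1\in V\subset K$.
\end{assumptions}

Since $K$ is commutative, $\sigma$ does not depend on the choice of $t$. For integers $a\leq b$ set
\[
V_{a,b}=V^{\sigma^a}V^{\sigma^{a+1}}\cdots V^{\sigma^{b-1}}\qquad\text{and}\qquad V_n=V_{0,n},
\]
with $V_{a,a}=k$. Thus $A_n=V_nt^n$ and $V_n\subseteq V_{n+1}$.

\begin{definition}\label{model-defn}
A \emph{model} is a complete integral surface $X$ with function field $K$, such that $\sigma$ is an automorphism of $X$ and the sheaf $V\OO_X\subset\KK$ fails to be invertible only on a finite set $P$. The points of $P$ are the \emph{base points}. On a model we write
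\[
\RR_{a,b}=V_{a,b}\OO_X,\qquad \RR_n=\RR_{0,n},\qquad P_n=P\cup\sigma^{-1}P\cup\dots\cup\sigma^{1-n}P.
\]
\end{definition}

Each $\RR_{a,b}$ is invertible off a finite set, and $\RR_{a,b}^{\,\sigma}=\RR_{a+1,b+1}$. Let $\theta:X\dra\PP=\PP(V^*)$ be the map given by $V$; it is regular precisely where $V\OO_X$ is invertible. Put
\[
\theta_n=(\theta,\theta\sigma,\dots,\theta\sigma^{n-1}):X\dra\PP^{\times n}.
\]
This map is regular off $P_n$, and its composite with the Segre embedding is the map given by $V_n$. The closure $Y_n$ of its image, with the reduced structure, does not depend on the model.

A \emph{curve} is an integral closed subscheme of dimension one. A curve $C$ is \emph{null} if $\theta$ contracts $\sigma^iC$ to a point for every $i\in\ZZ$. A point or curve is \emph{periodic} if its $\sigma$-orbit is finite.

\begin{remark}\label{symmetry}
There is an anti-isomorphism $K[t,t^{-1};\sigma]\to K[t,t^{-1};\sigma^{-1}]$ fixing $K$ and $t$. Hence $A^{\mathrm{op}}$ satisfies Assumptions~\ref{assume}, with $(V^{\sigma^{-1}},\sigma^{-1})$ in place of $(V,\sigma)$. It has the same models and the same null curves as $A$. Each result about these therefore has a \emph{mirror form}, in which $\RR_{a,b}$ is replaced by $\RR_{-b,-a}$.
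\end{remark}

The first lemma says that, for cohomological purposes, the $\RR_{a,b}$ behave like invertible sheaves. We will often use it without comment.

\begin{lemma}\label{exact}
Let $X$ be a model, and let all sheaves below be coherent.
\begin{enumerate}
\item The multiplication map $\FF\otimes\RR_{a,b}\otimes\RR_{b,c}\to\FF\otimes\RR_{a,c}$ is surjective on $\HB^0$ and bijective on $\HB^i$ for $i\geq1$. If $\FF$ is torsion-free, the same holds for $\FF\otimes\RR_{a,b}\to\FF\RR_{a,b}\subset\FF\otimes\KK$.
\item An exact sequence $0\to\FF'\to\FF\to\FF''\to0$ gives a long exact sequence
\[
\cdots\to\HB^i(\FF'\otimes\RR_{a,b})\to\HB^i(\FF\otimes\RR_{a,b})\to\HB^i(\FF''\otimes\RR_{a,b})\to\HB^{i+1}(\FF'\otimes\RR_{a,b})\to\cdots
\]
in degrees $i\geq 0$, except that the first map on $\HB^0$ need not be injective.
\end{enumerate}
\end{lemma}

\begin{proof}
A surjection whose kernel has finite support is surjective on $\HB^0$ and bijective on higher cohomology. The maps in (1) are of this kind, and so is the map from $\FF'\otimes\RR_{a,b}$ onto its image in $\FF\otimes\RR_{a,b}$.
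\end{proof}

The second lemma is the geometric content of the Ore condition.

\begin{lemma}\label{ore}
\begin{enumerate}
\item If $W\subset K$ is finite dimensional, then $aW\subseteq V_m$ for some $m$ and some $0\neq a\in V_m$. Consequently $\dim_kV_n\to\infty$, and $\theta_n$ is birational onto $Y_n$ for $n\gg0$.
\item If $\FF$ is a torsion-free coherent sheaf of rank $r$ on a model $X$, then for some $m$ there is an exact sequence $0\to\OO_X^{\,r}\to\FF\otimes\RR_m\to\TT\to0$ with $\TT$ torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take for $at^m\in A_m$ a common right denominator of a basis of $W\subset Q(A)$. For birationality, apply this to a space $W$ that generates the field $K$.

(2) Let $e_1,\dots,e_r$ be a basis of the generic stalk of $\FF$, and cover $X$ by finitely many nonempty affine open sets $U_j$. Choose $0\neq u_j\in K$ with $u_je_i\in\FF(U_j)$ for all $i$. By (1) there are $m$ and $a\neq0$ with $au_j^{-1}\in V_m$ for all $j$. Then $ae_i=(u_je_i)(au_j^{-1})$ is a global section of $\FF\RR_m$, and it lifts to $\FF\otimes\RR_m$ by Lemma~\ref{exact}. These lifts define a map $\OO_X^{\,r}\to\FF\otimes\RR_m$ that is bijective at the generic point.
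\end{proof}

\begin{lemma}\label{curves}
Let $\TT$ be a torsion coherent sheaf on a model, whose support contains no null curve, and fix $a\in\ZZ$. Then $\HB^i(\TT\otimes\RR_{a,n})=0$ for $i\geq1$ and $n\gg0$.
\end{lemma}

\begin{proof}
The conclusion holds for sheaves of finite length and is preserved by extensions. By d\'evissage we may therefore assume that $\TT$ is a torsion-free sheaf of rank one on a curve $C$ that is not null. Let $\nu:\widetilde C\to C$ be the normalization. Multiplying $\TT$ by the conductor gives a subsheaf of finite colength, so we may even assume that $\TT=\nu_*\NN$ with $\NN$ invertible. Then $\TT\otimes\RR_{a,n}=\nu_*(\NN\otimes\nu^*\RR_{a,n})$. Modulo its torsion, $\nu^*\RR_{a,n}$ is invertible of degree $d_a+\dots+d_{n-1}$, where $d_j\geq0$ is the degree of the pullback of $\OO_\PP(1)$ under the morphism $\widetilde C\to\PP$ induced by $\theta\sigma^j$. So it suffices to show that $d_j>0$ for infinitely many $j\geq0$.

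If $C$ is periodic, this holds because $C$ is not null. If it is not periodic, choose $m$ with $\theta_m$ birational. As $\theta_m$ contracts only finitely many curves, it does not contract $\sigma^jC$ for $j\gg0$. For such $j$ we have $d_j+\dots+d_{j+m-1}>0$.
\end{proof}

\section{Base points}\label{sect-base}

In this section we find a model whose base points have critically dense orbits. Apart from the existence of $Q(A)$, this is the only place where we use that $A$ is noetherian.

On a nonsingular model the reflexive hull $\LL=\RR_1^{**}$ is invertible, and $\RR_1=\II\LL$ for an ideal sheaf $\II$ with $\supp\OO/\II=P$. Hence $\RR_n=\II_n\LL_n$ and $\supp\OO/\II_n=P_n$. A point of a surface cannot be cut out by one equation, so
\begin{equation}\label{fibre}
\dim_k\RR_n\otimes k(y)\geq2\qquad\text{for all } y\in P_n.
\end{equation}

\begin{lemma}\label{smooth-model}
There is a nonsingular projective model $Y$ with no periodic base points.
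\end{lemma}

\begin{proof}
By hypothesis, $\sigma$ acts on some projective surface with function field $K$. Alternately normalizing and blowing up the singular points makes any such surface nonsingular after finitely many steps \cite[Remark~B, p.~155]{Li}, and $\sigma$ lifts at each step. The result is a model, since a torsion-free sheaf on a nonsingular surface is locally free off a finite set.

On each nonsingular projective model, the linear system $V\subseteq\HB^0(\LL)$ has no fixed curve, and so $(\LL\cdot\LL)\geq0$. Choose $Y$ to minimize this integer. Suppose that a base point $y_1$ has a finite orbit $\{y_1,\dots,y_s\}$. Blowing up this orbit gives another nonsingular projective model. On it, $\LL$ is replaced by its pullback twisted by $-\sum m_iE_i$, where the $E_i$ are the exceptional curves and $m_i$ is the order of $\II$ at $y_i$. This lowers $(\LL\cdot\LL)$ by $\sum m_i^2>0$, a contradiction.
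\end{proof}

\begin{proposition}\label{dense}
Every base point of $Y$ has a critically dense orbit.
\end{proposition}

\begin{proof}
The orbits are infinite by the choice of $Y$. By Remark~\ref{symmetry}, it is then enough to show that each curve $C$ meets $\bigcup_{n\geq 1}P_n$ in a finite set.

Consider the graded right $A$-module $M=\bigoplus_{n\geq0}\HB^0(\OO_C\otimes\RR_n)$, where $ft^m\in A_m$ acts on $M_n$ as multiplication by $f^{\sigma^n}$. This action never enlarges the support of a section. If $N\subseteq M$ is a finitely generated graded submodule, the sections in $N$ with finite support therefore span a submodule, and that submodule is finitely generated because $A$ is noetherian. Hence all of these sections are supported in a single finite set $S(N)$.

\medskip\noindent
\textbf{Case 1: $C$ is null.} Let $N$ be generated by $1\in M_0$. Then $N_n$ is the image of $V_n$, so it generates $\OO_C\otimes\RR_n$. Since $\theta_n$ contracts $C$, the image of $N_n$ in the stalk at the generic point of $C$ is one-dimensional over $k$. In other words, the sections with finite support have codimension one in $N_n$. So $\dim_k\RR_n\otimes k(y)\leq1$ for all closed points $y\in C\smallsetminus S(N)$, and \eqref{fibre} gives $C\cap P_n\subseteq S(N)$ for all $n$.

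\medskip\noindent
\textbf{Case 2: $C$ is not null.} We claim that $M$ itself is finitely generated. Granting this, let $y\notin S(M)$ be a nonsingular closed point of $C$. The rank one sheaf $\OO_C\otimes\RR_n$ on $C$ has no torsion at $y$, since torsion would give a nonzero element of $M_n$ supported there. So it is invertible at $y$, and $y\notin P_n$ by \eqref{fibre}. This holds for all $n$, as required.

To prove the claim, let $\HH$ be the kernel of $V\otimes_k\OO_Y\to\RR_1$. The kernel of the surjection
\[
\OO_C\otimes\RR_n\otimes_kV^{\sigma^n}\longrightarrow\OO_C\otimes\RR_n\otimes\RR_{n,n+1}
\]
is a quotient of $\OO_C\otimes\RR_n\otimes\HH^{\sigma^n}$, and $\HB^1$ is right exact on sheaves supported on a curve. Thus $M_nA_1=M_{n+1}$ whenever the latter sheaf has no $\HB^1$. Pulling back by $\sigma^{-n}$, we must show that
\begin{equation}\label{syzygy}
\HB^1(\OO_{\sigma^nC}\otimes\HH\otimes\RR_{-n,0})=0\qquad\text{for } n\gg0.
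\end{equation}
If $C$ is periodic, this is the mirror form of Lemma~\ref{curves}, applied to the finitely many sheaves $\OO_{\sigma^nC}\otimes\HH$. Suppose that $C$ is not periodic. The mirror form of Lemma~\ref{ore}(2) gives an exact sequence
\[
\OO_Y^{\,r}\to\HH\otimes\RR_{-m,0}\to\TT\to0
\]
with $\TT$ torsion. Tensor it with $\OO_{\sigma^nC}\otimes\RR_{-n,-m}$, where $n\gg0$. The third term then has finite support, because $\sigma^nC\not\subseteq\supp\TT$. The first term becomes the pullback of $(\OO_C\otimes\RR_{n-m})^r$ under $\sigma^{-n}$, and this has no $\HB^1$ by Lemma~\ref{curves}. So the middle term has no $\HB^1$, which proves \eqref{syzygy}.
\end{proof}

\section{Constructing the surface}\label{sect-surface}

We keep the model $Y$ of Lemma~\ref{smooth-model}, with its base points $P$. The maps $\theta_n$ may still contract curves of $Y$, or identify points or kill tangent vectors. We now correct all of these defects at once, starting with a standard observation.

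\begin{lemma}\label{tower}
Let $f_n:Y\to X_n$ and $g_n:X_{n+1}\to X_n$, for $n\gg0$, be birational morphisms of complete integral surfaces with $g_nf_{n+1}=f_n$. Then $g_n$ is an isomorphism for $n\gg0$.
\end{lemma}

\begin{proof}
The curves contracted by $f_n$ form a finite set that decreases with $n$. It is therefore constant for $n\geq n_1$, say. Every curve of $X_{n+1}$ is the image of a curve of $Y$, so for $n\geq n_1$ the morphism $g_n$ contracts no curve, and hence is finite. These $X_n$ then correspond to an ascending chain of coherent subalgebras of the integral closure of $\OO_{X_{n_1}}$. The integral closure is coherent, so the chain stops.
\end{proof}

\begin{theorem}\label{surface}
There are a model $\XX$, a birational morphism $Y\to\XX$ and an integer $e\geq1$ with the following properties.
\begin{enumerate}
\item The morphism identifies a $\sigma$-invariant open set $\Omega\supseteq P$ of $Y$ with an open set of $\XX$, and $P$ is the set of base points of $\XX$.
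\item For $n\geq e$, the inverse of $\theta_n$ is a morphism $Y_n\to\XX$, and it is an isomorphism over $\XX\smallsetminus P_n$. In particular, $\theta_n$ is an immersion on $\XX\smallsetminus P_n$, and $\XX$ has no null curves.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1.} By Lemma~\ref{ore}(1), some $\theta_m$ maps a dense open set $U\subseteq Y$ isomorphically onto an open set $U'\subseteq Y_m$. The open set $\Omega=\bigcup_{i\in\ZZ}\sigma^{-i}U$ is invariant and contains every dense orbit. By Proposition~\ref{dense} it contains every $P_n$. It is a finite union of translates of $U$ and so, by invariance, $\Omega=\bigcup_{i=0}^r\sigma^{-i}U$ for some $r$.

Fix $n\geq m+r$. For $0\leq i\leq r$, projection onto $m$ consecutive coordinates gives a morphism $\rho_i:Y_n\to Y_m$ with $\rho_i\theta_n=\theta_m\sigma^i$. Put $\Omega'=\bigcup_{i=0}^r\rho_i^{-1}U'$. The rational map $\theta_n^{-1}=\sigma^{-i}\theta_m^{-1}\rho_i$ is regular on $\rho_i^{-1}U'$, so it is a morphism $\Omega'\to\Omega$.

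Let $G\subseteq Y\times Y_n$ be the closure of the graph of $\theta_n$, with projections $p$ to $Y$ and $q$ to $Y_n$. If $(y,w)\in G$, then $(\sigma^iy,\rho_iw)$ lies in the closure of the graph of $\theta_m$. Hence $\sigma^iy\in U$ if and only if $\rho_iw\in U'$. We conclude that
\[
p^{-1}\Omega=q^{-1}\Omega',\qquad q\text{ is an isomorphism over }\Omega',\qquad p\text{ is an isomorphism over }Y\smallsetminus P_n.
\]
As $P_n\subset\Omega$, the closed set $E=q(p^{-1}P_n)$ lies in $\Omega'$ and satisfies $q^{-1}E=p^{-1}P_n$. Write $Y_n^\circ=Y_n\smallsetminus E$. Then
\[
\theta_n:Y\smallsetminus P_n\longrightarrow Y_n^\circ
\]
is proper and surjective, being identified with $q^{-1}Y_n^\circ\to Y_n^\circ$. The preimage of $\Omega'\smallsetminus E$ under this map is $\Omega\smallsetminus P_n$, and $\theta_n$ is an isomorphism between these two sets.

\medskip\noindent
\textbf{Step 2.} Glue $\Omega$ to $Y_n^\circ$ along that isomorphism. This gives an integral scheme of finite type
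\[
X_n=\Omega\cup Y_n^\circ,\qquad\text{with}\quad X_n\smallsetminus P_n=Y_n^\circ .
\]
The identity of $\Omega$ and the map $\theta_n$ on $Y\smallsetminus P_n$ define a birational morphism $\pi_n:Y\to X_n$. By Step~1, $\pi_n^{-1}\Omega=\Omega$ and $\pi_n^{-1}Y_n^\circ=Y\smallsetminus P_n$. So $\pi_n$ is proper and surjective over each of the two charts, and hence globally. The diagonal of $X_n$ is the image of the diagonal of $Y$ under the proper map $\pi_n\times\pi_n$, and is therefore closed. Thus $X_n$ is separated and, as an image of $Y$, it is complete.

Likewise, the identity of $Y_n^\circ$ and the map $\theta_n^{-1}:\Omega'\to\Omega$ define a morphism $Y_n\to X_n$. It sends $E$ to $P_n$, so it is an isomorphism over $X_n\smallsetminus P_n$.

\medskip\noindent
\textbf{Step 3.} Consider the birational maps $\alpha_n=\pi_n\pi_{n+1}^{-1}$ and $\beta_n=\pi_n\sigma\pi_{n+1}^{-1}$ from $X_{n+1}$ to $X_n$. On $\Omega$ they are the identity and $\sigma$. On $Y_{n+1}^\circ$ they delete the last and the first coordinate, respectively. These deletions do map $Y_{n+1}^\circ$ into $Y_n^\circ$: for $y\notin P_{n+1}$ they send $\theta_{n+1}(y)$ to $\theta_n(y)$ and $\theta_n(\sigma y)$, and neither $y$ nor $\sigma y$ lies in $P_n$. So $\alpha_n$ and $\beta_n$ are morphisms.

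Apply Lemma~\ref{tower} to $(\pi_n,\alpha_n)$ and to $(\pi_n\sigma^{-n},\beta_n)$. It provides $e$ such that $\alpha_n$ and $\beta_n$ are isomorphisms for $n\geq e$. Use the $\alpha_n$ to identify all these $X_n$ with one surface $\XX$. Then $\sigma$ acts on $\XX$ as the automorphism $\beta_n\alpha_n^{-1}$. The map $\theta$ is regular on $Y_n^\circ$, where it is the first coordinate. So $V\OO_\XX$ is invertible there, while on $\Omega$ it is invertible exactly off $P$. This proves (1), and (2) was shown in Step~2.
\end{proof}

From now on we work on $\XX$. Its base points are nonsingular, and their orbits are critically dense because they lie in $\Omega$. Just as on $Y$, the sheaf $\LL=\RR_1^{**}$ is therefore invertible and
\begin{equation}\label{data}
\RR_n=\II_n\LL_n,\qquad\text{where $\II=\RR_1\LL^{-1}$ defines a saturating subscheme $Z$ with support $P$.}
\end{equation}

\section{Vanishing of cohomology}\label{sect-vanishing}

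We next extend Lemma~\ref{curves} from torsion sheaves to all coherent sheaves. Theorem~\ref{vanishing} and Corollary~\ref{multiply} use only that $\XX$ is a model without null curves, so their mirror forms also hold.

\begin{theorem}\label{vanishing}
Let $\FF$ be a coherent sheaf on $\XX$ and fix $a\in\ZZ$. Then $\HB^i(\FF\otimes\RR_{a,n})=0$ for $i\geq1$ and $n\gg0$.
\end{theorem}

\begin{proof}
After pulling back by $\sigma^{-a}$ we may assume that $a=0$. Fix $i\geq1$, and suppose first that $\FF=\OO_\XX$. The space $N=\bigoplus_{n\geq0}\HB^i(\RR_n)$ has finite dimensional pieces, and it is an $A$-bimodule. Indeed, $g=ft^m\in A_m$ acts on the right through the map $f^{\sigma^n}:\RR_n\to\RR_{n+m}$, and on the left through pullback by $\sigma^m$ followed by $f:\RR_{m,m+n}\to\RR_{m+n}$.

Let $g\neq0$, and let $\TT$ be the torsion sheaf $\RR_m/f\OO_\XX$. Tensoring $0\to\OO_\XX\xrightarrow{f}\RR_m\to\TT\to0$ with $\RR_{m,m+n}$, and then with $\RR_{-n,0}$, gives embeddings
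\[
N_{m+n}/gN_n\hookrightarrow\HB^i(\TT\otimes\RR_{m,m+n})\qquad\text{and}\qquad N_{m+n}/N_ng\hookrightarrow\HB^i(\TT\otimes\RR_{-n,0}),
\]
the second after pulling back by $\sigma^{-n}$. By Lemma~\ref{curves} and its mirror form,
\begin{equation}\label{divisible}
gN_n=N_{m+n}=N_ng\qquad\text{for } n\gg0,
\end{equation}
where the bound depends on $g$.

Taking $g=t$ shows that $\dim_kN_n$ is bounded, and that $N=Ax_1+\dots+Ax_s$ for some homogeneous $x_j$. Since $\dim_kA_m\to\infty$, the linear map $g\mapsto(x_1g,\dots,x_sg)$ on $A_m$ has a nonzero kernel for large $m$. A nonzero $g$ in this kernel satisfies $Ng=0$. Now \eqref{divisible}, applied to this $g$, gives $N_n=0$ for $n\gg0$.

Next let $\FF$ be torsion-free, and take the sequence $0\to\OO_\XX^{\,r}\to\FF\otimes\RR_m\to\TT\to0$ of Lemma~\ref{ore}(2). Tensoring with $\RR_{m,n}$ gives an exact sequence
\[
\HB^i(\RR_{m,n})^r\to\HB^i(\FF\otimes\RR_n)\to\HB^i(\TT\otimes\RR_{m,n}).
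\]
For $n\gg0$ the left term is isomorphic to $N_{n-m}^{\,r}=0$, and the right term is zero by Lemma~\ref{curves}. Finally, an arbitrary $\FF$ has a torsion subsheaf with torsion-free quotient, and Lemma~\ref{curves} applies to that subsheaf.
\end{proof}

\begin{corollary}\label{multiply}
If $W\subset K$ is finite dimensional and $a\in\ZZ$, then $W\cdot\HB^0(\RR_{a,n})=\HB^0(W\RR_{a,n})$ for $n\gg0$.
\end{corollary}

\begin{proof}
Apply the theorem to the kernel of $W\otimes_k\OO_\XX\to W\OO_\XX$, and use Lemma~\ref{exact}.
\end{proof}

\begin{corollary}\label{ample}
The sheaf $\LL$ is $\sigma$-ample and the surface $\XX$ is projective.
\end{corollary}

\begin{proof}
Let $\FF$ be coherent, and let $U_n$ be the open set on which $\FF\otimes\RR_n$ is generated by its global sections. Then $U_n\subseteq U_{n+1}$, because $\FF\otimes\RR_{n+1}$ is a quotient of $\FF\otimes\RR_n\otimes_kV^{\sigma^n}$. For a closed point $x$, the theorem applied to $\mathfrak m_x\FF$ shows that $\HB^0(\FF\otimes\RR_n)\to\FF\otimes\RR_n\otimes k(x)$ is onto for $n\gg0$, and then $x\in U_n$. Hence $U_n=\XX$ for $n\gg0$.

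The map $\FF\otimes\RR_n\to\FF\otimes\LL_n$ is bijective off a finite set. For $n\gg0$ its image is therefore globally generated, has no higher cohomology, and has finite colength. It follows that $\FF\otimes\LL_n$ is also globally generated without higher cohomology.

In particular, $\LL_n$ is globally generated for $n\gg0$. The morphism that it defines contracts no curve, since the subsystem $V_n$ contracts none by Theorem~\ref{surface}(2). This morphism is thus finite, so $\LL_n$ is ample and $\XX$ is projective.
\end{proof}

\section{Sections in large degree}\label{sect-surj}

It remains to compare $V_n$ with $\HB^0(\RR_n)$. We treat separately the sections that vanish on a suitable invariant subscheme and the restrictions of sections to that subscheme.

\begin{lemma}\label{conductor}
There is a nonzero ideal sheaf $\JJ=\JJ^\sigma$ on $\XX$ such that $\HB^0(\JJ\RR_n)\subseteq V_n$ for $n\gg0$.
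\end{lemma}

\begin{proof}
Let $R=\bigoplus_{n\geq 0}\HB^0(\RR_n)t^n\subset Q(A)$. The mirror form of Corollary~\ref{multiply} gives $V\cdot\HB^0(\RR_{-n,0})=\HB^0(\RR_{-n,1})$ for $n\gg0$. After applying $\sigma^n$, this says that $R_nA_1=R_{n+1}$. So $R$ is a finitely generated right $A$-module. A common left denominator of its generators is an element $0\neq ft^m\in A_m$ with $ft^mR\subseteq A$.

Put $\GG=f\LL_m^{-1}\subseteq\OO_\XX$ and $\JJ=\sum_{i\in\ZZ}\GG^{\sigma^i}$. This ideal sheaf is invariant and is the sum of finitely many of its terms, so $\JJ=\sum_{i=0}^r\GG^{\sigma^i}$ for some $r$. Set $s=r+m$ and
\[
W=\sum_{i=0}^rV_{0,i}\,f^{\sigma^i}\,V_{i+m,s}.
\]
Then $Wt^s\subseteq A\,ft^mA$, and hence $Wt^sR\subseteq A$. Moreover $\GG\RR_m\subseteq f\OO_\XX$, so
\[
\JJ\RR_s=\sum_{i=0}^r\RR_{0,i}\,(\GG\RR_m)^{\sigma^i}\,\RR_{i+m,s}\subseteq W\OO_\XX.
\]
For $n\gg0$, Corollary~\ref{multiply} now gives $\HB^0(\JJ\RR_n)\subseteq\HB^0(W\RR_{s,n})=W\cdot\HB^0(\RR_{s,n})\subseteq V_n$.
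\end{proof}

The next result is essentially the one-dimensional case of \cite[Theorem~4.1]{AS}, for which there is a direct proof.

\begin{proposition}\label{restrict}
Let $D\subsetneq\XX$ be a $\sigma$-invariant closed subscheme. Then the restriction map $V_n\to\HB^0(\RR_n|_D)$ is surjective for $n\gg0$.
\end{proposition}

\begin{proof}
The scheme $D$ misses every dense orbit, and so it misses the orbits of the base points. Hence each $\RR_{a,b}|_D$ is invertible. By Theorem~\ref{surface}(2), $V_e$ defines a closed immersion of $D$. Since $\sigma$ is an automorphism of $D$, so does every $V_{j,j+e}$.

\medskip\noindent
\textbf{Step 1.} \emph{If $F\subseteq D$ is a finite subscheme of length at most $\ell$, then $V_n\to\HB^0(\RR_n|_F)$ is onto for $n\geq e\ell$.}

Trivialize each $\RR_{i,i+1}|_F$ by an element of $V^{\sigma^i}$ that vanishes at no point of $F$. The image $W_{a,b}$ of $V_{a,b}$ is then a subspace of $\Lambda=\HB^0(\OO_F)$ containing $1$, and each $W_{j,j+e}$ generates $\Lambda$ as an algebra. If $W_{0,j}$ equals $W_{0,j+e}=W_{0,j}W_{j,j+e}$, then it is an ideal containing $1$. So the chain $W_{0,0}\subseteq W_{0,e}\subseteq W_{0,2e}\subseteq\cdots$ increases strictly until it reaches $\Lambda$.

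\medskip\noindent
\textbf{Step 2.} The elements of $V_e$ that vanish on a given curve in $D$ form a subspace of codimension at least two. We can therefore choose a two-dimensional subspace $\Pi\subseteq V_e$ such that each nonzero $g\in\Pi$ has a finite zero scheme $D_g$ on $D$. The $D_g$ are the fibres of a finite morphism to $\PP^1$, so their lengths have a common bound $\ell$.

Let $M_n$ be the cokernel of $V_n\to\HB^0(\RR_n|_D)$. The rule $x\mapsto g\,x^{\sigma^e}$ defines maps $\mu_g:M_n\to M_{n+e}$ that depend linearly on $g\in\Pi$. For $g\neq0$, consider the exact sequence
\[
\RR_{e,n+e}|_D\xrightarrow{\ g\ }\RR_{n+e}|_D\longrightarrow\RR_{n+e}|_{D_g}\longrightarrow0.
\]
The kernel of the first map has finite support, so the sequence of global sections is exact in the middle. For $n\geq e\ell$, Step~1 shows that $V_{n+e}$ maps onto the sections of the third sheaf. Hence $\mu_g$ is surjective for \emph{every} nonzero $g\in\Pi$ and every $n\geq e\ell$.

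In particular $\dim_kM_{n+e}\leq\dim_kM_n$ for these $n$, and so equality holds for $n\gg0$. Then $g\mapsto\det\mu_g$ is a homogeneous polynomial of degree $\dim_kM_n$ in two variables with no nontrivial zero. As $k$ is algebraically closed, $M_n=0$.
\end{proof}

\section{The main theorem}\label{sect-main}

We finish by assembling the pieces into the detailed form of Theorem~\ref{intro-main}. Write $\phi_n,\psi_n:Y_{n+1}\to Y_n$ for the maps that delete the last and the first coordinate, respectively.

\begin{theorem}\label{mainthm}
Let $A$ satisfy Assumptions~\ref{assume}.
\begin{enumerate}
\item The algebra $A$ has finite codimension in $R(\XX,Z,\LL,\sigma)$, where $\XX$ is an integral projective surface, $\LL$ is $\sigma$-ample and $Z$ is a saturating finite subscheme, possibly empty.
\item These data may be described as follows.
\begin{enumerate}
\item[(i)] For all $n\gg0$ there is a birational morphism $Y_n\to\XX$. It is an isomorphism except over finitely many nonsingular points, each of which has a dense orbit.
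\item[(ii)] Under this morphism, $\sigma$ corresponds to the birational map $\psi_n\phi_n^{-1}$ of $Y_n$.
\item[(iii)] One has $\LL=(V\OO_\XX)^{**}$ and $V\OO_\XX=\II\LL$, where $\II$ is the ideal sheaf of $Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\XX$ from Theorem~\ref{surface}, and $\LL$ and $Z$ from \eqref{data}. Then $Z$ is saturating and part (2) holds by construction. By Corollary~\ref{ample}, $\XX$ is projective and $\LL$ is $\sigma$-ample. Also
\[
A=\bigoplus V_nt^n\ \subseteq\ \bigoplus\HB^0(\RR_n)t^n=R(\XX,Z,\LL,\sigma).
\]
Let $D$ be the subscheme defined by the ideal sheaf $\JJ$ of Lemma~\ref{conductor}, and consider the exact sequence
\[
0\to\HB^0(\JJ\RR_n)\to\HB^0(\RR_n)\to\HB^0(\RR_n|_D).
\]
For $n\gg0$, the subspace $V_n$ of the middle term contains the left term by Lemma~\ref{conductor}, and it maps onto the right term by Proposition~\ref{restrict}. Therefore $V_n=\HB^0(\RR_n)$ for $n\gg0$.
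\end{proof}

\begin{remark}
Although the proof did not need this, $\XX$ is the surface constructed by Rogalski and Stafford. Their ``relevant component'' of the $n$th truncated point scheme is the closure of the $K$-valued point $(\theta,\theta\sigma,\dots,\theta\sigma^{n-1})$ of $\PP^{\times n}$, and so it is our $Y_n$. Their surface $\XX'$ is an image of $Y_n$ on which $\sigma$ is an automorphism and which satisfies (2)(i) and (2)(ii). The birational maps between $\XX$ and $\XX'$ thus commute with $\sigma$, and each is regular away from finitely many points with infinite orbits. Their indeterminacy loci are $\sigma$-invariant, and must therefore be empty.
\end{remark}

\end{document}
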